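\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Cint}{C_{\mathrm{int}}}
\newcommand{\Csw}{C_{\mathrm{switch}}}
\newcommand{\vLR}{v_{\mathrm{LR}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tnorm}[1]{\mathopen{|\mkern-1.5mu|\mkern-1.5mu|}#1\mathclose{|\mkern-1.5mu|\mkern-1.5mu|}}
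\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of low-temperature response theory\\
for weakly interacting quantum spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Henheik, Lemm, and Wessel~\cite{HLW26} recently established response theory to all orders for low-temperature Gibbs states of weakly interacting quantum spin systems.
Their argument combines local indistinguishability, which comes from a cluster expansion, with a bound on the density of states and with the known zero-temperature theory.
We give an elementary and self-contained proof of their theorem.
The equilibrium analysis is reduced to one application of Jensen's inequality at the most strongly occupied on-site level, and all propagation estimates follow from one Gr\"onwall inequality.
The resulting bound is also stronger: an inverse temperature that is \emph{logarithmic} in the strength of the perturbation suffices.
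\end{abstract}

\section{Introduction and main result}

Response theory describes how expectation values change when a weak perturbation is switched on slowly.
To first order, the prediction is \emph{Kubo's formula}~\cite{K57}.
For a many-body system, the task is to justify this formula and its higher-order corrections with errors that do not grow with the volume.
For gapped ground states, this was achieved by Bachmann, De Roeck, and Fraas~\cite{BDF18}, using the quasi-local inverse of the Liouvillian from~\cite{HW05,BMNS12}.
Their result was extended in~\cite{MT19,T20,HW24}, among other works.

Much less is known at positive temperature.
Greenblatt, Lange, Marcelli, and Porta~\cite{GLMP24} treated weakly interacting lattice fermions by a Wick rotation and a fermionic cluster expansion.
Henheik, Lemm, and Wessel~\cite{HLW26} then treated weakly interacting spin systems by comparing the Gibbs state with the ground state.
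They first pass to the Gibbs state of a subsystem.
This step uses \emph{local indistinguishability} uniformly in the temperature, which is proved in~\cite{AHLW25} by a low-temperature cluster expansion and a swapping argument.
They then count the low-lying eigenvalues of the subsystem, and finally invoke the zero-temperature response theorem of~\cite{HW24}.

\subsection{Main result}

We prove the main theorem of~\cite{HLW26}, in a stronger form, without using any of these results.
The setting is the same.
Let $\Lambda\subset\Z^D$ be finite, let $d$ be the $\ell^1$-distance, and put $B_r(x):=\{y\in\Lambda: d(x,y)\le r\}$.
Each site carries a copy of $\mathbb{C}^q$ with $q\ge2$, and $\cA_X$ denotes the algebra of operators supported in $X\subset\Lambda$.
We consider
\begin{equation}\label{eq:H0}
H_0=\sum_{x\in\Lambda}(h_x+j_x)
\qquad\text{and}\qquad
V=\sum_{x\in\Lambda}v_x ,
\end{equation}
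where $h_x\in\cA_{\{x\}}$ and $j_x,v_x\in\cA_{B_R(x)}$ are self-adjoint and have norm at most $\Cint$.\footnote{Boundary terms that are omitted in~\cite{HLW26} are set to zero. If only the sum $H_0$ is assumed self-adjoint, replace each $j_x$ by $(j_x+j_x^*)/2$.}
Zero is a simple eigenvalue of each $h_x$, and all other eigenvalues are at least one.
In particular, $\Cint\ge1$.
The interaction is weak in the sense of the form bound
\begin{equation}\label{eq:form}
\pm j_x\le\frac{a}{\kappa_R}\sum_{z\in B_R(x)}h_z,
\qquad\text{where}\quad
\kappa_R:=\max_{x\in\Lambda}|B_R(x)|\le\kappa:=(2R+1)^D .
\end{equation}

A \emph{switching function} is a smooth $f\colon\R\to[0,1]$ that vanishes on $(-\infty,-1]$ and equals one on $[0,\infty)$.
Given $\eps,\eta>0$, let $\rho(t)$ solve
\[
\I\eta\,\dot\rho(t)=[H_\eps(t),\rho(t)],
\qquad H_\eps(t):=H_0+\eps f(t)V,
\qquad \rho(-1)=\rho_\beta:=\frac{\e^{-\beta H_0}}{\tr\e^{-\beta H_0}} .
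\]
The response of an observable $A$ is
$\Sigma^{\eps,\eta,f}_{\beta,A}(t):=\tr(A\rho(t))-\tr(A\rho_\beta)$.

\begin{theorem}[Response theory at low temperature]\label{thm:main}
Fix $D,q,R\in\N$, $\Cint\ge1$ and $\Csw>0$, and set
\begin{equation}\label{eq:a}
a:=\frac{1}{4\,\Cint\sqrt{q\kappa^3}} .
\end{equation}
For all $n,m\in\N$ there is a constant $C$ with the following property.

Let $\Lambda\subset\Z^D$ be finite, let $H_0$ and $V$ be as in \eqref{eq:H0}--\eqref{eq:form}, let $\beta\in(0,\infty)$, and let $A\in\cA_X$ with $\emptyset\ne X\subset\Lambda$.
Then there are coefficients $\sigma^A_{\beta,j}$, independent of $\eps$, $\eta$, $f$ and $t$, such that
\begin{equation}\label{eq:main}
\biggl|\Sigma^{\eps,\eta,f}_{\beta,A}(t)-\sum_{j=1}^n\eps^j\sigma^A_{\beta,j}\biggr|
\le C\,\norm{A}\,|X|^{n+1}
\biggl(\eps^{n+1}(1+t)^{D+1}+\Bigl(\frac{1+t}{\eta}\Bigr)^{D}\e^{-\beta/4}\biggr)
\end{equation}
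for all $\eps\in(0,1)$, $\eta\in[\eps^m,\eps^{1/m}]$, $t\ge0$, and all switching functions with $\norm{f}_{C^N(\R)}\le\Csw$, where $N:=m(n+D+2)$.
Moreover, Kubo's formula
\begin{equation}\label{eq:Kubo}
\sigma^A_{\beta,1}=-\I\,\tr\bigl([\cI(V),A]\,\rho_\beta\bigr)
\end{equation}
holds, with the inverse Liouvillian $\cI=\cI_{H_0,g}$ defined in~\eqref{eq:I} below.
\end{theorem}

\begin{rmk}[Comparison with~\cite{HLW26}]
Theorem~1.1 of~\cite{HLW26} assumes a bound on $m(n+2D+1)\ge N$ derivatives of $f$.
For connected $X$ and $\alpha\in(0,1)$, it bounds the left-hand side of~\eqref{eq:main} by
\[
C\,\norm{A}\,\e^{|X|^{2/\alpha}}
\Bigl(\eps^{n+1}(1+t)^{2D+1}+\e^{\vLR(1+t)/\eta}\,\e^{-c\beta^{(1-\alpha)/D}}\Bigr).
\]
This follows from~\eqref{eq:main}, with $c=1/4$ and any $\vLR>0$, because $s^k\le k!\,\e^s$ for $s\ge0$ and $\beta\ge\beta^{(1-\alpha)/D}-1$.
In~\eqref{eq:main}, the thermal error is dominated by the first term, for all $t\ge0$, as soon as
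\[
\beta\ge4\,(n+1+mD)\log(1/\eps).
\]
The corresponding condition in~\cite{HLW26} requires $\beta\gtrsim((1+t)/\eta)^{D/(1-\alpha)}$.
\end{rmk}

\subsection{About the proof}

From~\cite{HLW26} we keep the idea of splitting the error into its zero-temperature value and a thermal correction.
Our point is that this correction can be estimated without comparing Gibbs states of different volumes.
Two observations suffice.
\begin{itemize}
\item \emph{Each site is rarely excited.}
We apply the energy--entropy balance inequality of Roepstorff, Araki, and Sewell (see \cite[Theorem~5.3.15]{BR97}), which in finite volume is Jensen's inequality, to the operator that empties one excited on-site level.
If this level has the largest occupation in the whole system, then the interaction terms are small compared with that same occupation, and the estimate closes at once.
\item \emph{Single-site information is enough.}
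We measure an observable by summing, over all sites, how strongly it depends on each site.
This seminorm controls the thermal correction, and it grows only polynomially under the dynamics.
\end{itemize}
The seminorm is a variant of the triple norm of interacting particle systems~\cite{L85}, whose quantum version was used by Majewski and Zegarli\'nski~\cite{MZ95}.
A similar site-by-site comparison with a product state appears in~\cite{DMTL21}.
A related low-temperature estimate, in the context of analogue simulation, can be found in~\cite{HC26}.

For the ground state we use the dressing construction of~\cite{BDF18,MT19,T20}, known as the construction of \emph{non-equilibrium almost stationary states} (NEASSs).
The construction is not new, but we prove it in full, since the same seminorm shortens its error analysis.
The dressing unitary only has to be bounded in the seminorm, so no spatial decay of its generator has to be tracked.
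All references are given for credit only; the proof uses none of them.
We do not reprove local indistinguishability, nor the conditional result \cite[Theorem~3.1]{HLW26} for more general Hamiltonians.

\section{Mathematical setup}

Throughout, we work under the hypotheses of Theorem~\ref{thm:main}.
Constants $C$ may depend on $D,q,R,\Cint,\Csw,n,m$, on the filter function fixed below, and on any displayed subscript, but on nothing else.

\subsection{Observables and the triple norm}

For $Z\subset\Lambda$ let $Z_r:=\{x\in\Lambda:d(x,Z)\le r\}$, so that $|Z_r|\le(2r+1)^D|Z|$.
Let $P_x$ be the ground state projection of $h_x$, and put $Q_x:=1-P_x$.
For $B\in\cA_\Lambda$, define $\EE_xB\in\cA_{\Lambda\setminus\{x\}}$ by
\[
P_xBP_x=P_x\,\EE_xB ,
\]
that is, by taking the ground state expectation at the site $x$ only.
The maps $\EE_x$ are commuting projections of norm one.
They preserve adjoints, and $\EE_x$ commutes with left and right multiplication by elements of $\cA_{\Lambda\setminus\{x\}}$.
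We set
\[
\EE_Y:=\prod_{x\in Y}\EE_x,\qquad
\partial_xB:=B-\EE_xB,\qquad
\tnorm{B}:=\sum_{x\in\Lambda}\norm{\partial_xB}.
\]
After ordering the sites, a telescoping sum gives
\begin{equation}\label{eq:tele}
B-\EE_YB=\sum_{x\in Y}\EE_{\{y\in Y:\,y<x\}}\,\partial_xB,
\qquad\text{hence}\qquad
\norm{B-\EE_YB}\le\sum_{x\in Y}\norm{\partial_xB}.
\end{equation}
If $O\in\cA_Z$, then $\partial_xO=0$ for $x\notin Z$, and $O$ commutes with $\EE_ZB$.
Therefore
\begin{equation}\label{eq:local}
\tnorm{O}\le2|Z|\,\norm{O}
\qquad\text{and}\qquad
\norm{[O,B]}\le2\norm{O}\sum_{x\in Z}\norm{\partial_xB}.
\end{equation}

\subsection{SLT operators}

A \emph{sum of local terms} (SLT) operator is an operator together with a decomposition $W=\sum_{\emptyset\ne Z\subset\Lambda}W_Z$, where $W_Z=W_Z^*\in\cA_Z$.
For $k\in\N_0$ we write
\[
\norm{W}_k:=\max_{x\in\Lambda}\sum_{Z\ni x}|Z|^k\norm{W_Z},
\qquad
\cL_WB:=-\I\,[W,B].
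\]
We regard $\cL_WW'$ as an SLT operator by assigning $-\I[W_Z,W'_{Z'}]$ to the set $Z\cup Z'$.
Then
\begin{equation}\label{eq:comm}
\norm{[W,B]}\le2\norm{W}_0\,\tnorm{B}
\qquad\text{and}\qquad
\norm{\cL_WW'}_k\le4\norm{W}_{k+1}\norm{W'}_{k+1}.
\end{equation}
The first bound is~\eqref{eq:local} summed over $Z$.
In the second, only intersecting pairs contribute, and these satisfy $|Z\cup Z'|\le|Z||Z'|$.
For a given site $x$, the pairs with $x\in Z$ thus contribute at most $2\norm{W}_{k+1}\norm{W'}_k$.
The pairs with $x\in Z'$ are treated symmetrically.

\subsection{The ground state and the inverse Liouvillian}

Summing~\eqref{eq:form} over $x$ gives $(1-a)\sum_xh_x\le H_0\le(1+a)\sum_xh_x$.
Hence the product $\Omega$ of the on-site ground states satisfies $H_0\Omega=0$, and $H_0\ge1-a$ on $\Omega^\perp$.
We write
\[
\av{B}_\beta:=\tr(B\rho_\beta),\qquad
\av{B}_\infty:=\langle\Omega,B\Omega\rangle ,
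\]
and note that $\EE_\Lambda B=\av{B}_\infty1$.

Fix $g\in(0,1-a]$ and a real \emph{filter function} $w$ such that $\int w=1$, all moments of $|w|$ are finite, and $\int w(t)\,\e^{\I tE}\,\dd t=0$ for $|E|\ge g$.
The filter function of \cite[Remark~3.2]{HLW26} has these properties.
So does the normalized Fourier transform of any smooth even bump function on $[-g,g]$.
Following~\cite{HW05,BMNS12}, define
\begin{equation}\label{eq:I}
\cI(W):=\int_\R\dd t\,w(t)\int_0^t\dd s\;\e^{\I sH_0}W\e^{-\I sH_0}.
\end{equation}
Then $W+\cL_{\cI(W)}H_0=\int w(t)\,\e^{\I tH_0}W\e^{-\I tH_0}\,\dd t$.
Since $\int w(t)\,\e^{\I tH_0}\,\dd t$ is the projection onto $\Omega$, it follows that
\begin{equation}\label{eq:inverse}
\bigl(W+\cL_{\cI(W)}H_0\bigr)\Omega=\av{W}_\infty\,\Omega .
\end{equation}

\section{Proof of Theorem~\ref{thm:main} via the triple norm}

The theorem follows from three statements, which are proved in Sections~\ref{sec:gibbs}, \ref{sec:growth} and~\ref{sec:neass}.
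Only the first involves the temperature.

\begin{theorem}[Convergence of Gibbs states]\label{thm:gibbs}
For all $\beta\in(0,\infty)$ and $B\in\cA_\Lambda$,
\[
\bigl|\av{B}_\beta-\av{B}_\infty\bigr|\le2\sqrt q\;\e^{-\beta/4}\,\tnorm{B}.
\]
\end{theorem}

Let $\tau_{t,s}$ be the Heisenberg evolution, defined by $\eta\frac{\dd}{\dd s}\tau_{t,s}(A)=\cL_{H_\eps(s)}\tau_{t,s}(A)$ and $\tau_{t,t}(A)=A$.
It satisfies $\tr(A\rho(t))=\av{\tau_{t,-1}(A)}_\beta$.

\begin{prop}[Polynomial growth]\label{prop:growth}
For all $A\in\cA_X$ and $s,t\in\R$,
\[
\tnorm{\tau_{t,s}(A)}\le C\,\norm{A}\,|X|\,\bigl(1+|t-s|/\eta\bigr)^D .
\]
\end{prop}

\begin{theorem}[Ground state response; cf.~\cite{BDF18,T20,HW24}]\label{thm:ground}
There are linear maps $\cK_1,\dots,\cK_n$ on $\cA_\Lambda$, independent of $\eps$, $\eta$, $f$ and $t$, with $\cK_1=\cL_{\cI(V)}$ and the following properties.
For $A\in\cA_X$ we have $\tnorm{\cK_jA}\le C\norm{A}\,|X|^{j+1}$, and for $t\ge0$ the operator
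\[
F:=\tau_{t,-1}(A)-A-\sum_{j=1}^n\eps^j\,\cK_jA
\]
satisfies $|\av{F}_\infty|\le C\norm{A}\,|X|^{n+1}\,\eps^{n+1}(1+t)^{D+1}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\sigma^A_{\beta,j}:=\av{\cK_jA}_\beta$, which gives~\eqref{eq:Kubo}.
The left-hand side of~\eqref{eq:main} then equals $|\av{F}_\beta|$, and Theorem~\ref{thm:gibbs} yields
\[
|\av{F}_\beta|\le|\av{F}_\infty|+2\sqrt q\;\e^{-\beta/4}\,\tnorm{F}.
\]
Theorem~\ref{thm:ground} bounds the first term.
Since $(1+t)/\eta\ge1$, Proposition~\ref{prop:growth}, \eqref{eq:local} and the bound on $\tnorm{\cK_jA}$ give $\tnorm{F}\le C\norm{A}\,|X|^{n+1}((1+t)/\eta)^D$.
\end{proof}

\section{Energy--entropy balance: Proof of Theorem~\ref{thm:gibbs}}\label{sec:gibbs}

The heart of the argument is the following single-site bound.

\begin{lem}[Excitations are rare]\label{lem:rare}
For all $z\in\Lambda$ and $\beta\in(0,\infty)$ we have $\av{Q_z}_\beta\le q\,\e^{-\beta/2}$.
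\end{lem}

\begin{proof}
Let $|0\rangle_x,\dots,|q-1\rangle_x$ be an orthonormal eigenbasis of $h_x$, with ground state $|0\rangle_x$.
Among the lowering operators $|0\rangle\langle k|_x$, with $x\in\Lambda$ and $k\ge1$, choose the one, $b$, that \emph{maximizes} $p:=\av{b^*b}_\beta$.
Then $p>0$, and $\av{Q_z}_\beta\le qp$ for every site $z$.
It remains to show that $p\le\e^{-\beta/2}$.

We first show that $b$ lowers the energy on average.
For $y\in\Lambda$, the operator $j_y+\frac{a}{\kappa_R}\sum_{z\in B_R(y)}h_z$ is nonnegative by~\eqref{eq:form}, and its form vanishes on the range of $P:=\prod_{z\in B_R(y)}P_z$.
Hence $j_yP=0$.
Also $\norm{j_y}\le a\Cint$ by~\eqref{eq:form}, and $1-P\le\sum_{z\in B_R(y)}Q_z$.
Therefore
\[
\av{j_y^2}_\beta\le\norm{j_y}^2\,\av{1-P}_\beta\le(a\Cint)^2\,\kappa qp .
\]
Since $b^*b$ is a projection, the Cauchy--Schwarz inequality gives
\[
\bigl|\av{b^*[b,j_y]}_\beta\bigr|
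\le\bigl|\av{b^*b\,j_y}_\beta\bigr|+\bigl|\av{b^*j_yb}_\beta\bigr|
\le\sqrt{p\,\av{j_y^2}_\beta}+\norm{j_y}\,p
\le2a\Cint\sqrt{q\kappa}\;p .
\]
At most $\kappa$ of the $j_y$ fail to commute with $b$.
Moreover, $[b,\sum_zh_z]=\lambda b$, where $\lambda\ge1$ is the energy of the level that $b$ empties.
By the choice~\eqref{eq:a} of $a$,
\begin{equation}\label{eq:energy}
\av{b^*[b,H_0]}_\beta\ge p-2a\Cint\sqrt{q\kappa^3}\;p=p/2 .
\end{equation}

Now let $(\psi_i)$ be an orthonormal eigenbasis of $H_0$, with energies $E_i$ and Gibbs weights $r_i=\e^{-\beta E_i}/\tr\e^{-\beta H_0}$.
The numbers $\pi_{il}:=r_i\,|\langle\psi_l,b\psi_i\rangle|^2/p$ sum to one, and $r_i\,\e^{\beta(E_i-E_l)}=r_l$.
Jensen's inequality and~\eqref{eq:energy} yield
\begin{align*}
\frac1p\ge\frac{\av{bb^*}_\beta}{p}
=\sum_{i,l}\pi_{il}\,\e^{\beta(E_i-E_l)}
&\ge\exp\Bigl(\beta\sum_{i,l}\pi_{il}\,(E_i-E_l)\Bigr)\\
&=\exp\Bigl(\frac{\beta}{p}\,\av{b^*[b,H_0]}_\beta\Bigr)\ge\e^{\beta/2}.\qedhere
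\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gibbs}]
By~\eqref{eq:tele} with $Y=\Lambda$, we have $B-\av{B}_\infty=\sum_xO_x$, where $\norm{O_x}\le\norm{\partial_xB}$ and $\EE_xO_x=0$.
The last identity means that $P_xO_xP_x=0$, so $O_x=Q_xO_x+P_xO_xQ_x$.
The Cauchy--Schwarz inequality gives
\[
|\av{O_x}_\beta|\le2\,\av{Q_x}_\beta^{1/2}\,\norm{\partial_xB}.
\]
Now apply Lemma~\ref{lem:rare} and sum over $x$.
\end{proof}

\section{A Gr\"onwall estimate: Proof of Proposition~\ref{prop:growth}}\label{sec:growth}

The next lemma is the usual Lieb--Robinson argument~\cite{LR72,NSY19}, summed over the sites with a weight.

\begin{lem}[Weighted growth]\label{lem:gronwall}
Let $\dot B(s)=\cL_{K(s)}B(s)$, where $K(s)$ is an SLT operator with continuous terms and $\norm{K(s)}_1\le J$.
Let $\varphi\colon\Lambda\to(0,\infty)$ satisfy $\varphi(x)\le\gamma\varphi(y)$ whenever $x,y\in Z$ and $K_Z\not\equiv0$.
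Then $\Psi(s):=\sum_x\varphi(x)\norm{\partial_xB(s)}$ obeys
\[
\Psi(s)\le\e^{4\gamma J|s-s_0|}\,\Psi(s_0)\qquad\text{for all } s,s_0.
\]
\end{lem}

\begin{proof}
By reversing time, we may assume that $s\ge s_0$.
Put $K^x:=\sum_{Z\ni x}K_Z$.
Since $\partial_x$ commutes with $\cL_{K-K^x}$,
\[
\tfrac{\dd}{\dd s}\,\partial_xB=\cL_{K-K^x}\,\partial_xB+\partial_x\cL_{K^x}B .
\]
The first term generates a unitary conjugation, which preserves norms.
Duhamel's formula and~\eqref{eq:local} therefore give
\[
\norm{\partial_xB(s)}\le\norm{\partial_xB(s_0)}
+4\int_{s_0}^s\sum_{Z\ni x}\norm{K_Z(u)}\sum_{y\in Z}\norm{\partial_yB(u)}\,\dd u .
\]
Multiply by $\varphi(x)$, sum over $x$, and use $\sum_{x\in Z}\varphi(x)\le\gamma|Z|\varphi(y)$.
This gives $\Psi(s)\le\Psi(s_0)+4\gamma J\int_{s_0}^s\Psi(u)\,\dd u$, and Gr\"onwall's inequality applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
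Apply the lemma with $K=H_\eps/\eta$, $J=3\kappa^2\Cint/\eta$, $\varphi(x)=\e^{d(x,X)}$, $\gamma=\e^{2R}$ and $s_0=t$.
Here $\Psi(t)\le2|X|\norm{A}$.
With $\nu:=12\,\e^{2R}\kappa^2\Cint$, we obtain
\begin{equation}\label{eq:LR}
\sum_{x\notin X_r}\norm{\partial_x\tau_{t,s}(A)}\le2|X|\,\norm{A}\,\e^{\nu|t-s|/\eta-r}
\qquad\text{for all } r\ge0 .
\end{equation}
The sites in $X_r$ contribute at most $2\norm{A}\,|X|(2r+1)^D$ to $\tnorm{\tau_{t,s}(A)}$.
It remains to choose $r=\nu|t-s|/\eta$.
\end{proof}

\section{NEASS construction: Proof of Theorem~\ref{thm:ground}}\label{sec:neass}

Call an SLT operator \emph{admissible} if it is built from $H_0$ and $V$ by real linear combinations, the map $\cI$, and the bracket $(W,W')\mapsto\cL_WW'$, according to a finite formula that depends only on $N$.
By~\eqref{eq:comm} and Lemma~\ref{lem:I} in the appendix, admissible operators satisfy $\norm{W}_k\le C_k$ for every $k$.

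Put $y_k(s):=\eps\,\eta^{k-1}f^{(k-1)}(s)$ for $k\ge1$.
An \emph{expression of order $j\ge1$} is a finite sum of terms $y_{k_1}\cdots y_{k_l}W$ with $k_1+\dots+k_l=j$ and $W$ admissible.
Orders add under brackets.
Since $\eta\dot y_k=y_{k+1}$, the operation $\eta\frac{\dd}{\dd s}$ raises the order by one.
In this notation, $H_\eps=H_0+y_1V$.

\subsection{The dressing}

Let $S(s)=S_1(s)+\dots+S_N(s)$, where $S_j$ is an expression of order $j$ to be chosen.
Fix $t\ge0$ and consider the dressed observable
\[
B(s):=\e^{\cL_{S(s)}}\tau_{t,s}(A)=\e^{-\I S(s)}\,\tau_{t,s}(A)\,\e^{\I S(s)} .
\]
Since $\e^{-\I S}\frac{\dd}{\dd s}\e^{\I S}=\I\int_0^1\e^{u\cL_S}\dot S\,\dd u$, it solves $\eta\dot B=\cL_GB$ with
\[
G=\e^{\cL_S}H_\eps+\eta\int_0^1\e^{u\cL_S}\dot S\,\dd u
=H_\eps+\int_0^1\e^{u\cL_S}M\,\dd u,
\qquad M:=\cL_SH_\eps+\eta\dot S .
\]
We apply Taylor's formula, put $\cR_2:=\cL_S^NM$, and sort the finite sum by order:
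\begin{align}
G&=H_\eps+\sum_{k=0}^{N-1}\frac{\cL_S^kM}{(k+1)!}
+\int_0^1\frac{(1-u)^N}{N!}\,\e^{u\cL_S}\cR_2\,\dd u\notag\\
&=H_0+\sum_{j=1}^N\bigl(W_j+\cL_{S_j}H_0\bigr)+\cR_1
+\int_0^1\frac{(1-u)^N}{N!}\,\e^{u\cL_S}\cR_2\,\dd u .\label{eq:G}
\end{align}
Here $\cR_1$ collects the terms of order greater than $N$, and $W_j$ collects those of order $j$ other than $\cL_{S_j}H_0$.
In particular, $W_1=y_1V$.

Apart from the term $\cL_{S_j}H_0$, every occurrence of $S_j$ comes with $y_1V$, a derivative, or another $S_i$, and so has order greater than $j$.
Thus $W_j$ involves only $S_1,\dots,S_{j-1}$, and we may define recursively
\[
S_j:=\cI(W_j),\qquad j=1,\dots,N .
\]
By~\eqref{eq:inverse}, $\Omega$ is then an eigenvector of the self-adjoint operator $H_0+\sum_j(W_j+\cL_{S_j}H_0)$.

Both $\cR_1$ and $\cR_2$ are finite sums of expressions of order greater than $N$.
They contain only $y_1,\dots,y_{N+1}$, because $S$ is differentiated only once.
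With $\mu:=\max\{\eps,\eta\}\le1$, the assumption on $f$ gives $|y_k|\le C\mu^k$ for $k\le N+1$.
Hence
\begin{equation}\label{eq:rem}
\norm{S}_1\le C
\qquad\text{and}\qquad
\norm{\cR_1}_0+\norm{\cR_2}_0\le C\mu^{N}\le C\eps^{n+1}\eta^{D+1}.
\end{equation}
In the last step we used $\mu^m\le\min\{\eps,\eta\}$ and $N=m(n+D+2)$.

\subsection{Comparison with the true evolution}

By the choice of $S$, only the two remainders in~\eqref{eq:G} contribute to $\av{[G,B]}_\infty$.
Moreover, $\norm{[\e^{u\cL_S}\cR_2,B]}=\norm{[\cR_2,\e^{(1-u)\cL_S}\tau_{t,s}(A)]}$.
Thus~\eqref{eq:comm} gives
\[
\eta\,\Bigl|\frac{\dd}{\dd s}\av{B(s)}_\infty\Bigr|
\le2\bigl(\norm{\cR_1}_0+\norm{\cR_2}_0\bigr)\max_{0\le u\le1}\tnorm{\e^{u\cL_S}\tau_{t,s}(A)} .
\]
For fixed $s$, apply Lemma~\ref{lem:gronwall} in the variable $u$, with $K=S(s)$ and $\varphi\equiv1$.
It bounds the maximum by $\e^{4\norm{S}_1}\tnorm{\tau_{t,s}(A)}$.
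By~\eqref{eq:rem} and Proposition~\ref{prop:growth}, this is at most $C\norm{A}\,|X|\,((1+t)/\eta)^D$ for $s\in[-1,t]$.
We integrate over this interval and use $S(-1)=0$ and~\eqref{eq:rem} to find
\begin{equation}\label{eq:adiabatic}
\bigl|\av{\tau_{t,-1}(A)}_\infty-\av{\e^{\cL_{S(t)}}A}_\infty\bigr|
\le C\norm{A}\,|X|\,\eps^{n+1}(1+t)^{D+1}.
\end{equation}

\subsection{Expansion in the perturbation}

For $t\ge0$ we have $y_1(t)=\eps$ and $y_k(t)=0$ for $k\ge2$.
Hence $S(t)=\sum_{j=1}^N\eps^jT_j$, where the $T_j$ are admissible and independent of $\eps$, $\eta$, $f$ and $t$, and $T_1=\cI(V)$.
We define
\[
\cK_j:=\sum_{k=1}^j\frac1{k!}\sum_{\substack{j_1,\dots,j_k\ge1\\ j_1+\dots+j_k=j}}\cL_{T_{j_1}}\cdots\cL_{T_{j_k}},
\qquad\text{so that}\quad\cK_1=\cL_{\cI(V)} .
\]
By linearity we may assume $A=A^*$, and regard $A$ as an SLT operator with a single term, so that $\norm{A}_k=|X|^k\norm{A}$.
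Every term of $O:=\cL_{T_{j_1}}\cdots\cL_{T_{j_k}}A$ is then assigned to a set containing $X$.
Using~\eqref{eq:local} and applying~\eqref{eq:comm} $k$ times, we get
\begin{equation}\label{eq:multi}
\norm{O}\le\norm{O}_0\le C_k\norm{A}\,|X|^k,
\qquad
\tnorm{O}\le2\norm{O}_1\le C_k\norm{A}\,|X|^{k+1}.
\end{equation}
The second estimate proves the bound on $\tnorm{\cK_jA}$.

Finally, $\e^{u\cL_S}$ is isometric, so $\e^{\cL_S}A$ differs from $\sum_{k=0}^n\cL_S^kA/k!$ by at most $\norm{\cL_S^{n+1}A}$ in norm.
We insert $S=\sum_j\eps^jT_j$ and apply the first estimate in~\eqref{eq:multi} to all terms of degree greater than $n$ in $\eps$.
This gives
\[
\Bigl\lVert\e^{\cL_{S(t)}}A-A-\sum_{j=1}^n\eps^j\,\cK_jA\Bigr\rVert\le C\norm{A}\,|X|^{n+1}\eps^{n+1}.
\]
Together with~\eqref{eq:adiabatic}, this proves Theorem~\ref{thm:ground}.\qed

\appendix
\section{Locality of the inverse Liouvillian}

Estimates of the following kind are standard~\cite{BMNS12,NSY19}.
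The version needed here follows directly from~\eqref{eq:LR}.

\begin{lem}\label{lem:I}
If $W$ is an SLT operator, then $\cI(W)$ has an SLT decomposition with $\norm{\cI(W)}_k\le C_k\norm{W}_{k+1}$ for all $k\in\N_0$.
\end{lem}

\begin{proof}
Fix $Z$, and put $\Pi_r:=\EE_{\Lambda\setminus Z_r}$ for $r\in\N_0$ and $\Pi_{-1}:=0$.
The proof of~\eqref{eq:LR} also applies with $\eps=0$ and $\eta=1$.
Together with~\eqref{eq:tele}, it gives, for every $\ell\in\N$,
\[
\bigl\lVert(1-\Pi_r)\bigl(\e^{\I sH_0}W_Z\e^{-\I sH_0}\bigr)\bigr\rVert
\le2|Z|\,\norm{W_Z}\min\{1,\e^{\nu|s|-r}\}
\le C_\ell\,|Z|\,\norm{W_Z}\,\frac{(1+|s|)^\ell}{(1+r)^\ell}.
\]
Write $\cI(W_Z)=\sum_{r\ge0}(\Pi_r-\Pi_{r-1})\,\cI(W_Z)$, which is a finite sum.
Its $r$-th term is self-adjoint and lies in $\cA_{Z_r}$, and we assign it to $Z_r$.
Since $|w|$ has finite moments, this term has norm at most $C_\ell|Z|\,\norm{W_Z}(1+r)^{-\ell}$.
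Now $|Z_r|\le(2r+1)^D|Z|$, and $x\in Z_r$ only if $Z$ meets $B_r(x)$.
Hence
\[
\norm{\cI(W)}_k\le C_\ell\sum_{r\ge0}\frac{(2r+1)^{D(k+1)}}{(1+r)^\ell}\,\norm{W}_{k+1},
\]
and the choice $\ell=D(k+1)+2$ completes the proof.
\end{proof}

\end{document}
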